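\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Ii}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dW}{d_{\mathcal W}}
\newcommand{\Du}{D^{\uparrow}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

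\title[Varadhan formula for the massive Arratia flow]{A short proof of the Varadhan formula\\ for the modified massive Arratia flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konarovskyi and von Renesse proved a short time large deviation principle for the modified massive Arratia flow and deduced a Varadhan formula with the quadratic Wasserstein distance. We give a short proof of both results from the martingale properties that define the flow. It uses only finitely many real martingales at a time and needs no estimate on the number of clusters. The lower bound reduces to Gronwall's lemma, because the discontinuous diffusion coefficient satisfies a Lipschitz estimate at smooth strictly increasing paths. Both bounds are obtained in stronger topologies than before, and the formula now covers Wasserstein balls. We also correct a sufficient condition for convex sets stated in the original paper.
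\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Motivation}
By Varadhan's formula \cite{Var}, the short time behaviour of Brownian motion determines the distance of the underlying space. It is therefore a natural test for any candidate Brownian motion on the space of probability measures with the metric of optimal transport. Formulas of this type were obtained by Dirichlet form methods for the Wasserstein diffusion of von Renesse and Sturm \cite{RS} and for the reversible coalescing-fragmentating dynamics of \cite{KR24}.

The modified massive Arratia flow is not reversible. Its Varadhan formula was derived by Konarovskyi and von Renesse \cite{KR} from a large deviation principle on path space, which has a long proof. Earlier, large deviations had been established for the classical Arratia flow by Dorogovtsev and Ostapenko \cite{DO}, and for finitely many massive particles by Konarovskyi \cite{K14}. We know of no other proof of the results of \cite{KR}. The purpose of this paper is to derive them from two elementary facts about monotone functions.

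\subsection{Modified massive Arratia flow}
The flow describes Brownian particles that start from all points of $[0,1]$ and merge when they meet. Each cluster diffuses at a rate equal to the inverse of its mass. Let $\lambda$ be Lebesgue measure on $[0,1]$ and let $y(u,t)$ be the position at time $t\in[0,T]$ of the particle started at $u$. Throughout, $y$ is any random element of the Skorokhod space $D([0,1],C[0,T])$ with the following properties.
\begin{enumerate}
\item[(C1)] Each $y(u,\cdot)$, $u\in[0,1]$, is a continuous square integrable martingale in the filtration $(\F_t)$ generated by $y$.
\item[(C2)] $y(u,0)=u$ for every $u$.
\item[(C3)] $u\mapsto y(u,t)$ is non-decreasing for every $t$.
\item[(C4)] With $\tau_{u,v}=\inf\{t:y(u,t)=y(v,t)\}\wedge T$ and $m(u,t)=\lambda\{v: y(v,s)=y(u,s)\text{ for some }s\le t\}$,
\[
[y(u,\cdot),y(v,\cdot)]_t=\int_0^t\frac{\I_{\{\tau_{u,v}\le s\}}}{m(u,s)}\,ds,\qquad u,v\in[0,1].
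\]
\end{enumerate}
Such a process was constructed in \cite{K17}. We write $y(t)=y(\cdot,t)$ and denote the mass distribution at time $t$ by $\mu_t=y(t)_\#\lambda$.

\subsection{Main results for the modified massive Arratia flow}
Let $L_p=L_p([0,1],\lambda)$. The inner product and norm of $L_2$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and the norm of $L_1$ is $\|\cdot\|_1$. Let $L_p^\uparrow$ be the closed convex cone of elements of $L_p$ that have a non-decreasing version on $(0,1)$, and let $\Du$ consist of the bounded ones.

For $p=1,2$ the map $\iota(g)=g_\#\lambda$ is an isometry from $L_p^\uparrow$ onto the space $\Pp_p$ of probability measures on $\R$ with finite $p$-th moment, equipped with the $p$-Wasserstein distance \cite[Theorem~2.10]{BL}. We write $\dW$ for this distance when $p=2$. The set $\Pp_c=\iota(\Du)$ of compactly supported measures is dense in $\Pp_2$ and contains every $\mu_t$.

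\subsubsection{Varadhan formula}
For a set $A$ of probability measures on $\R$, let
\[
A^\circ=\text{the interior of $A\cap\Pp_c$ in }(\Pp_c,\dW),\qquad
\overline A=\text{the closure of $A\cap\Pp_1$ in }\Pp_1 .
\]
Put $\dW(\lambda,A)=\inf\{\dW(\lambda,\nu):\nu\in A\cap\Pp_2\}$, with $\inf\emptyset=\infty$. We call $A$ \emph{displacement convex} if $\{g\in L_2^\uparrow:\iota(g)\in A\}$ is convex. We always assume that the sets $\{\mu_\eps\in A\}$ are events.

\begin{thm}\label{thm_var}
Let $y$ satisfy (C1)--(C4). Then for every $A$
\begin{equation}\label{f_bounds}
-\frac{\dW(\lambda,A^\circ)^2}{2}\le\varliminf_{\eps\to0}\eps\ln\p\{\mu_\eps\in A\}
\le\varlimsup_{\eps\to0}\eps\ln\p\{\mu_\eps\in A\}\le-\frac{\dW(\lambda,\overline A)^2}{2}.
\end{equation}
If $A$ is displacement convex, then $\overline A$ can be replaced by $A$. In particular,
\begin{equation}\label{f_var}
\lim_{\eps\to0}\eps\ln\p\{\mu_\eps\in A\}=-\frac{\dW(\lambda,A)^2}{2}
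\end{equation}
if $\dW(\lambda,A^\circ)=\dW(\lambda,\overline A)$, or if $A$ is displacement convex and $\dW(\lambda,A^\circ)=\dW(\lambda,A)$.
\end{thm}

\subsubsection{Large deviation principle}
Set $y^\eps(t)=y(\eps t)$ for $\eps\in(0,1]$, and $\Cc_p=C([0,T],L_p^\uparrow)$ with the uniform distance. Let $\h$ be the set of paths $\varphi\in\Cc_2$ that are absolutely continuous in $L_2$ and start at $\varphi(0)=\id$. Define
\[
\Ii(\varphi)=\frac12\int_0^T\|\dot\varphi(t)\|^2dt\quad\text{for }\varphi\in\h,\qquad \Ii(\varphi)=+\infty\quad\text{otherwise.}
\]
As in \cite{KR}, fix $\beta>1$ and let $\rho(du)=\kappa(u)du$ with $\kappa(u)=\min(u,1-u)^\beta$. The norm of $L_2(\rho)$ is $\|\cdot\|_\rho$.

\begin{thm}\label{thm_ldp}
Let $y$ satisfy (C1)--(C4).
\begin{enumerate}
\item[(i)] The level sets of $\Ii$ are compact in $\Cc_1$, and for every closed $F\subset\Cc_1$
\[
\varlimsup_{\eps\to0}\eps\ln\p\{y^\eps\in F\}\le-\inf_F\Ii .
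\]
\item[(ii)] For every open $G\subset\Cc_2$
\[
\varliminf_{\eps\to0}\eps\ln\p\{y^\eps\in G\}\ge-\inf_G\Ii .
\]
\item[(iii)] The family $\{y^\eps\}$ satisfies the large deviation principle with the good rate function $\Ii$ in $\Cc_1$ and in $C([0,T],L_2(\rho))$.
\end{enumerate}
\end{thm}

The last assertion is \cite[Theorem~1.4]{KR}. There the paths in $\h$ are written as $\Du$-valued. Unbounded functions have to be admitted, as they are here, since otherwise the level sets of $\Ii$ are not closed.

\subsubsection{Properly chosen sets}
In \cite[Theorem~1.3]{KR}, formula \eqref{f_var} is stated for ``properly chosen'' sets. Theorem~\ref{thm_var} covers every set for which the two bounds obtained by contraction from the large deviation principle in $L_2(\rho)$ agree, because $A^\circ$ and $\overline A$ are formed in stronger topologies (see \eqref{f_embed}). For convex sets we have the following criteria. Let $\tau_\rho$ be the topology on $\Pp_c$ that $\iota$ transports from $(\Du,\|\cdot\|_\rho)$.

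\begin{cor}\label{cor_sets}
Formula \eqref{f_var} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $A$ is an open displacement convex subset of $(\Pp_2,\dW)$, or the $\dW$-closure of one. For example, $A$ is a Wasserstein ball of positive radius.
\item[(b)] $A$ has non-empty $\tau_\rho$-interior and $A=\iota(C\cap\Du)$, where $C$ is a convex set with non-empty interior in $L_2(\rho)$.
\end{enumerate}
\end{cor}

\begin{rmk}\label{rmk_false}
The example of properly chosen sets given in \cite[Section~1.3.4]{KR} is the class of displacement convex $\tau_\rho$-closed sets with non-empty $\tau_\rho$-interior. The proof given there uses an interior point in the ambient space $L_2(\rho)$, which is the situation of case (b). This hypothesis cannot be dropped. Proposition~\ref{prp_counter} exhibits a set in the stated class for which \eqref{f_var} is false.
\end{rmk}

\subsubsection{Method and relation to earlier work}
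The flow is a martingale solution of $dy=\pr_y\,dW$, where $\pr_y$ averages a function over the clusters of $y$. To make $y^\eps$ follow a path $\psi$ one changes the measure, which produces the drift $\pr_{y^\eps}\dot\psi$. The main difficulty is to show that the tilted process does follow $\psi$, although $g\mapsto\pr_g$ is discontinuous. In \cite[Appendix~B]{KR} this is done by a compactness argument, together with an analysis of merging interval partitions which shows that all limit points are strictly increasing. We use instead the inequality
\[
\|\pr_g\dot\psi-\dot\psi\|\le L\|g-\psi\|,
\]
valid for smooth strictly increasing $\psi$ and \emph{every} non-decreasing $g$. Gronwall's lemma then applies.

The second fact is that a monotone function is determined, up to a small error, by its means over $n$ intervals. This reduces the noise to finite dimension in both bounds. As a result we need no moment bounds for the inverse mass, no stochastic integral for random $L_2$-valued integrands, no tightness criterion and no variational formula for $\Ii$.

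Several ingredients are known. The change of measure and the reduction to smooth strictly increasing paths are taken from \cite{KR}, and so is the segment argument in the proof of Corollary~\ref{cor_sets}(b). Lemma~\ref{lem_cov} is contained in \cite[Section~3]{KR}; we give a direct proof. The polygonal approximation in the upper bound is the classical one for Schilder's theorem \cite[Chapter~3]{FW}. Velocities projected onto clusters are familiar from sticky particle dynamics \cite{NS,BGSW}, and comparing a rough solution with a Lipschitz one by Gronwall's lemma is the idea of weak--strong stability \cite{Daf}.

\emph{The paper is organized as follows.} Section~\ref{sec_sa} computes the covariations that we need. Section~\ref{sec_ldp} proves the results stated above, and Appendix~\ref{app} contains the counterexample.

\section{Some elements of stochastic analysis for the flow}\label{sec_sa}

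\subsection{Covariations}
The level sets of a non-decreasing function $g:[0,1]\to\R$ are intervals. For $a\in L_2$, let $\pr_ga$ be obtained by replacing $a$ with its mean on each level set of positive length. Then $\pr_g$ is an orthogonal projection in $L_2$, it fixes all square integrable functions of the form $b\circ g$, and $\sup|\pr_ga|\le\sup|a|$.

\begin{lem}\label{lem_cov}
The process $y$ has paths in $\Cc_2$. For $a,b\in L_2$ and $u\in[0,1]$, the process $(y(\cdot),a)$ is a continuous square integrable martingale, and
\[
[y(u,\cdot),(y,a)]_t=\int_0^t(\pr_{y(s)}a)(u)\,ds,\qquad
[(y,b),(y,a)]_t=\int_0^t(b,\pr_{y(s)}a)\,ds .
\]
\end{lem}

\begin{proof}
By (C3), the supremum $Y=\sup_{u,t}|y(u,t)|$ is attained at $u=0$ or $u=1$. Hence $\E Y^2<\infty$ by (C1) and Doob's inequality. The path continuity and the martingale property follow by dominated convergence and Fubini's theorem. Moreover, (C4) with $v=u$ gives
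\begin{equation}\label{f_mass}
\E\int_0^T\frac{ds}{m(u,s)}=\E(y(u,T)-u)^2\le4\,\E Y^2 .
\end{equation}

Fix $u$ and let $\pi(u,s)=\{v:y(v,s)=y(u,s)\}$. For each $v$, the process $|y(v,\cdot)-y(u,\cdot)|$ is a non-negative martingale by (C3), so it stays at zero after hitting zero \cite[Proposition~II.3.4]{RY}. Thus almost surely, for all $s<T$, we have $\tau_{u,v}\le s$ if and only if $v\in\pi(u,s)$. By Fubini's theorem, almost surely
\begin{equation}\label{f_cluster}
\lambda(\pi(u,s))=m(u,s)\quad\text{for all }s<T.
\end{equation}
For $s>0$ this number is positive, by \eqref{f_mass} and the monotonicity of $m(u,\cdot)$. So (C4) says that
\[
y(u,t)\,y(v,t)-\int_0^t\frac{\I_{\pi(u,s)}(v)}{\lambda(\pi(u,s))}\,ds
\]
is a martingale for all $u,v$. Its first absolute moment is at most $5\,\E Y^2$, so we may integrate it against $a(v)dv$ and then against $b(u)du$. This gives the two formulas.
\end{proof}

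\subsection{Step integrands}
From now on we use the filtration $(\F_{\eps t})$ and write $P_t=\pr_{y^\eps(t)}$. Let $0=t_0<\dots<t_N=T$, and let $h$ be a deterministic step function with value $h_k\in L_2$ on $(t_{k-1},t_k]$. Put
\[
J^h_t=\sum_{k=1}^N\big(h_k,\;y^\eps(t\wedge t_k)-y^\eps(t\wedge t_{k-1})\big).
\]
By Lemma~\ref{lem_cov}, $J^h$ is a continuous martingale with
\begin{gather}
[J^h]_T=\eps\int_0^T\|P_sh(s)\|^2ds\le\eps\int_0^T\|h(s)\|^2ds,\label{f_qv}\\
[(y^\eps,a),J^h]_t=\eps\int_0^t(a,P_sh(s))\,ds,\qquad
[y^\eps(u,\cdot),J^h]_t=\eps\int_0^t(P_sh(s))(u)\,ds.\label{f_cov}
\end{gather}

We recall two standard facts about a continuous real martingale $J$ with $J_0=0$ and $[J]_T\le c$ for a constant $c$. The first is the exponential inequality \cite[Exercise~IV.3.16]{RY}:
\begin{equation}\label{f_exp}
\p\Big\{\sup_{t\le T}J_t\ge r\Big\}\le e^{-r^2/(2c)},\qquad r>0.
\end{equation}
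The second is Girsanov's theorem \cite[Section~VIII.1]{RY}. The variable
\[
Z=\exp\Big\{\frac{J_T}{\eps}-\frac{[J]_T}{2\eps^2}\Big\}
\]
is the density of a probability measure $\Q$. For every continuous $\p$-martingale $M$, the process $\widetilde M=M-[M,J]/\eps$ is a local $\Q$-martingale with $[\widetilde M]=[M]$.

\section{Large deviation principle for the modified massive Arratia flow}\label{sec_ldp}

\subsection{Two lemmas on monotone functions}
For $n\ge2$, let $\Pi=\Pi_n$ be the operator that replaces a function with its means on the $n$ cells $[\frac{k-1}n,\frac kn)$. It is an orthogonal projection of rank $n$ in $L_2$, and it preserves $L_2^\uparrow$.

\begin{lem}\label{lem_cells}
For $g\in L_2^\uparrow$,
\begin{equation}\label{f_cell1}
\|g-\Pi g\|_1\le\frac{6\,\|\Pi g\|}{\sqrt n}.
\end{equation}
For every non-decreasing $g:[0,1]\to\R$,
\begin{equation}\label{f_cell2}
\|g-\Pi g\|\le\frac{g(1)-g(0)}{\sqrt n}.
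\end{equation}
\end{lem}

\begin{proof}
Let $g_1\le\dots\le g_n$ be the cell means. On the $k$-th cell, the integral of $|g-g_k|$ is twice that of $(g_k-g)^+$, and also twice that of $(g-g_k)^+$. For $k\ge2$ it is therefore at most $\frac2n(g_k-g_{k-1})$, since $g\ge g_{k-1}$ on the cell. For $k=1$ it is at most $\frac2n(g_2-g_1)$. Summing gives $\|g-\Pi g\|_1\le\frac4n(g_n-g_1)$. Since $(g_n-g_1)^2\le2(g_1^2+g_n^2)\le2n\|\Pi g\|^2$, we get \eqref{f_cell1}.

On each cell, $|g-\Pi g|$ is at most the increment of $g$ over that cell. These increments add up to $g(1)-g(0)$, which gives \eqref{f_cell2}.
\end{proof}

\begin{lem}\label{lem_lip}
Let $f\in L_2$, let $b:\R\to\R$ be $L$-Lipschitz, and let $a=b\circ f$. Then for every non-decreasing $g:[0,1]\to\R$
\[
\|\pr_ga-a\|\le L\|g-f\|.
\]
\end{lem}

\begin{proof}
The range of $\pr_g$ contains $b\circ g$, and $\pr_ga$ is the point of this range nearest to $a$. Hence $\|\pr_ga-a\|\le\|b\circ g-b\circ f\|\le L\|g-f\|$.
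\end{proof}

\subsection{The upper bound}
For $r\ge0$, let $K_r$ be the set of absolutely continuous paths $\varphi\in\Cc_2$ with
\[
\|\varphi(0)\|\le1,\qquad\int_0^T\|\dot\varphi(t)\|^2dt\le r^2 .
\]

\begin{lem}\label{lem_compact}
The set $K_r$ is compact in $\Cc_1$.
\end{lem}

\begin{proof}
Its elements satisfy $\|\varphi(t)-\varphi(s)\|\le r|t-s|^{1/2}$. They take values in a bounded subset of $L_2^\uparrow$, which is totally bounded in $L_1$ by \eqref{f_cell1}. By the Arzel\`a--Ascoli theorem, any sequence in $K_r$ has a subsequence $\varphi_j$ converging in $\Cc_1$ to some $\varphi$. We may also assume that $\varphi_j(0)\to g$ weakly in $L_2$ and $\dot\varphi_j\to h$ weakly in $L_2([0,T],L_2)$. Then $\varphi(t)=g+\int_0^th(s)ds$, and $\varphi\in K_r$ because norms are weakly lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ldp}(i)]
The level set $\{\Ii\le r^2/2\}=K_r\cap\{\varphi(0)=\id\}$ is compact by Lemma~\ref{lem_compact}.

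Let $F$ be closed. We may assume that $\inf_F\Ii>0$ and that all paths in $F$ start at $\id$. Take $r>0$ with $r^2/2<\inf_F\Ii$. Then $F$ is disjoint from the compact set $K_r$, so we can fix $n$ with
\begin{equation}\label{f_dist}
\operatorname{dist}_{\Cc_1}(F,K_r)>8(1+r\sqrt T)/\sqrt n .
\end{equation}
Put $\Delta=T/n$ and $t_k=k\Delta$. Consider the process $X=(X_1,\dots,X_n)$ defined by
\[
X_k(t)=\Delta^{-1/2}\,\Pi\big(y^\eps(t\wedge t_k)-y^\eps(t\wedge t_{k-1})\big).
\]
It takes values in the finite-dimensional Euclidean space $V=(\Pi L_2)^n$, with norm $|x|^2=\sum_k\|x_k\|^2$.

Suppose that $\sup_t|X(t)|\le r$. Let $\ell$ be the path that is affine on each $[t_{k-1},t_k]$ and has $\ell(t_k)=\Pi y^\eps(t_k)$. Then $\int_0^T\|\dot\ell\|^2dt=|X(T)|^2\le r^2$, so $\ell\in K_r$. For $t\in[t_{k-1},t_k]$, both $\Pi y^\eps(t)$ and $\ell(t)$ are within $r\sqrt\Delta$ of $\ell(t_{k-1})$ in $L_2$. Also
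\[
\|\Pi y^\eps(t)\|\le\|\id\|+\sqrt\Delta\sum_{j=1}^n\|X_j(t)\|\le1+r\sqrt T .
\]
By \eqref{f_cell1}, for all $t$,
\[
\|y^\eps(t)-\ell(t)\|_1\le\frac{6(1+r\sqrt T)}{\sqrt n}+\frac{2r\sqrt T}{\sqrt n},
\]
so $y^\eps\notin F$ by \eqref{f_dist}. Thus $y^\eps\in F$ implies $\sup_t|X(t)|>r$.

For a unit vector $\xi\in V$ we have $\langle\xi,X(t)\rangle_V=J^h_t$ with $h_k=\Delta^{-1/2}\xi_k$, and $[J^h]_T\le\eps$ by \eqref{f_qv}. Given $\theta\in(0,1)$, choose a finite set $\Xi$ of unit vectors such that $\max_{\xi\in\Xi}\langle\xi,x\rangle_V\ge\theta|x|$ for all $x\in V$. Then \eqref{f_exp} yields
\[
\p\{y^\eps\in F\}\le\p\Big\{\sup_t|X(t)|>r\Big\}\le\#\Xi\cdot e^{-\theta^2r^2/(2\eps)} .
\]
The set $\Xi$ does not depend on $\eps$. Let $\eps\to0$, then $\theta\uparrow1$, and then $r^2/2\uparrow\inf_F\Ii$.
\end{proof}

\subsection{The lower bound}
Call $\psi\in\h$ a \emph{regular polygon} if it is affine on the intervals of a finite partition of $[0,T]$ and each of its vertices is a $C^1$ function on $[0,1]$ with strictly positive derivative.

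\begin{prp}\label{prp_lower}
For every regular polygon $\psi$ and every $\delta>0$,
\[
\varliminf_{\eps\to0}\eps\ln\p\Big\{\sup_t\|y^\eps(t)-\psi(t)\|<\delta\Big\}\ge-\Ii(\psi).
\]
\end{prp}

\begin{proof}
The velocity $h=\dot\psi$ is a step function of time with values in $C^1[0,1]$. Put
\[
L=\frac{\sup_{u,t}|\partial_uh|}{\inf_{u,t}\partial_u\psi}<\infty,\qquad B=2T\sup_{u,t}|h| .
\]
For each $t$, the function $h(t)\circ\psi(t)^{-1}$ is $L$-Lipschitz on the range of $\psi(t)$. We extend it to $\R$ by constants. Lemma~\ref{lem_lip} then gives
\begin{equation}\label{f_key}
\|P_th(t)-h(t)\|\le L\|y^\eps(t)-\psi(t)\| .
\end{equation}

Let $J=J^h$, so that $[J]_T\le2\eps\Ii(\psi)$. Define $Z$, $\Q$ and $M\mapsto\widetilde M$ as at the end of Section~\ref{sec_sa}. Fix $n\ge2$. We make three estimates under $\Q$.

First, $\E_\Q\widetilde J_T^{\,2}\le2\eps\Ii(\psi)$.

Second, let
\[
\eta(t)=\Pi\Big(y^\eps(t)-\id-\int_0^tP_sh(s)\,ds\Big).
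\]
By \eqref{f_cov}, the coordinate of $\eta$ along a unit vector $e\in\Pi L_2$ is $\widetilde M$ for $M=(y^\eps-\id,e)$. Here $[M]_T\le\eps T$ by Lemma~\ref{lem_cov}. Summing Doob's inequality over an orthonormal basis gives $\E_\Q\sup_t\|\eta(t)\|^2\le4n\eps T$.

Third, let $R(t)=y^\eps(1,t)-y^\eps(0,t)\ge0$. By \eqref{f_cov} we have $|R-\widetilde R|\le B$. So $\widetilde R+B$ is a non-negative local $\Q$-martingale that starts at $1+B$ and dominates $R$. The maximal inequality for non-negative supermartingales gives $\Q\{\sup_tR(t)>4(1+B)\}\le\frac14$.

By these estimates and Chebyshev's inequality, the event
\[
E=\Big\{\widetilde J_T\le n^{-1/2},\quad\sup_t\|\eta(t)\|\le n^{-1/2},\quad\sup_tR(t)\le4(1+B)\Big\}
\]
has $\Q(E)\ge\frac12$ for all small $\eps$. On $E$ we have $\eps\ln Z=\widetilde J_T+[J]_T/(2\eps)\le n^{-1/2}+\Ii(\psi)$. Hence, for small $\eps$,
\begin{equation}\label{f_cost}
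\p(E)=\E_\Q\big[Z^{-1}\I_E\big]\ge\tfrac12\exp\Big\{-\frac{\Ii(\psi)+n^{-1/2}}{\eps}\Big\}.
\end{equation}

It remains to see that $y^\eps$ is close to $\psi$ on $E$. By the definition of $\eta$,
\[
y^\eps(t)-\psi(t)=\big(y^\eps(t)-\Pi y^\eps(t)\big)-\big(\psi(t)-\Pi\psi(t)\big)+\eta(t)+\Pi\int_0^t\big(P_sh(s)-h(s)\big)ds .
\]
Apply \eqref{f_cell2} to the first two terms, noting that $\psi(1,t)-\psi(0,t)\le1+B$, and apply \eqref{f_key} to the last. On $E$ we obtain
\[
\|y^\eps(t)-\psi(t)\|\le\frac{6+5B}{\sqrt n}+L\int_0^t\|y^\eps(s)-\psi(s)\|\,ds .
\]
By Gronwall's lemma, $\sup_t\|y^\eps(t)-\psi(t)\|\le(6+5B)e^{LT}/\sqrt n$ on $E$. This is less than $\delta$ for all large $n$. The proposition follows from \eqref{f_cost} by letting $\eps\to0$ and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ldp}(ii)]
Let $\varphi\in G$ with $\Ii(\varphi)<\infty$. The polygon that interpolates $\varphi$ on a sufficiently fine partition belongs to $G$. By the Cauchy--Schwarz inequality, its rate is at most $\Ii(\varphi)$.

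The $C^1$ functions with strictly positive derivative are dense in $L_2^\uparrow$: truncate, extend by constants, mollify, and add a small multiple of $\id$. We replace each vertex except the initial one by such a function. For a fixed partition, a polygon and its rate depend continuously on the vertices. So $G$ contains regular polygons $\psi$ with $\Ii(\psi)\le\Ii(\varphi)+\gamma$ for any $\gamma>0$, and Proposition~\ref{prp_lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ldp}(iii)]
Open subsets of $\Cc_1$ have open traces on $\Cc_2$, and $\Ii=\infty$ outside $\Cc_2$. So (i) and (ii) give the large deviation principle in $\Cc_1$.

Let $g\in L_1^\uparrow$. If $g(u)\ge0$ then $(1-u)g(u)\le\|g\|_1$, and if $g(u)<0$ then $u|g(u)|\le\|g\|_1$. Hence $\kappa|g|\le\|g\|_1$, and
\begin{equation}\label{f_embed}
\|f-g\|_\rho^2\le\big(\|f\|_1+\|g\|_1\big)\|f-g\|_1,\qquad f,g\in L_1^\uparrow .
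\end{equation}
Thus $\Cc_1$ embeds continuously into $C([0,T],L_2(\rho))$. The contraction principle \cite[Theorem~4.2.1]{DZ} completes the proof.
\end{proof}

\subsection{The Varadhan formula}

\begin{proof}[Proof of Theorem~\ref{thm_var}]
We have $\mu_\eps=\iota(y^{\eps/T}(T))$. By the Cauchy--Schwarz inequality, every $\varphi\in\h$ with $\varphi(T)=g$ satisfies
\[
T\,\Ii(\varphi)\ge\tfrac12\|g-\id\|^2=\tfrac12\dW(\lambda,\iota(g))^2 .
\]
Equality holds for the segment from $\id$ to $g$, which lies in $\h$.

The upper bound in \eqref{f_bounds} is now Theorem~\ref{thm_ldp}(i) for the closed set $F=\{\varphi\in\Cc_1:\iota(\varphi(T))\in\overline A\}$. If $\iota(g)\in A^\circ$, there is $\delta>0$ such that $\|y(\eps)-g\|<\delta$ implies $\mu_\eps\in A$. Theorem~\ref{thm_ldp}(ii) for $G=\{\varphi\in\Cc_2:\|\varphi(T)-g\|<\delta\}$ then gives the lower bound.

Let $A$ be displacement convex and put $d=\dW(\lambda,A)$. We may assume $0<d<\infty$. The convex set $\{g\in L_2^\uparrow:\iota(g)\in A\}$ has distance $d$ from $\id$ in $L_2$. It therefore lies in a half-space $\{g:(g-\id,a)\ge d\}$ with $\|a\|=1$. By Lemma~\ref{lem_cov} and \eqref{f_exp},
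\begin{equation}\label{f_convex}
\p\{\mu_\eps\in A\}\le\p\{(y(\eps)-\id,a)\ge d\}\le e^{-d^2/(2\eps)} .
\end{equation}
Finally, \eqref{f_var} follows because $\dW(\lambda,\overline A)\le\dW(\lambda,A)\le\dW(\lambda,A^\circ)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_sets}]
In both cases $A$ is displacement convex, so it suffices to show that $A^\circ$ is $\dW$-dense in $A$. In case (a) this holds because $\Pp_c$ is dense in $\Pp_2$.

In case (b), let $\inter C$ be the interior of $C$ in $L_2(\rho)$. We claim that it meets $\Du$. Otherwise the Hahn--Banach theorem gives a non-zero continuous linear functional $\Lambda$ on $L_2(\rho)$ and a number $c$ with $\Lambda\le c$ on $C$ and $\Lambda\ge c$ on $\Du$. Then $\Lambda=c$ on $C\cap\Du$. Let $f\in\Du$ be such that $\iota(f)$ is a $\tau_\rho$-interior point of $A$. For every $g\in\Du$ we have $f+sg\in C\cap\Du$ for small $s\ge0$, so $\Lambda(g)=0$. This is impossible, since the span of $\Du$ contains all step functions.

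Take $g_1\in\inter C\cap\Du$. For $g\in C\cap\Du$ and $s\in(0,1]$, the function $(1-s)g+sg_1$ lies in $\inter C\cap\Du$, and it tends to $g$ in $L_2$ as $s\to0$. Since $\|\cdot\|_\rho\le\|\cdot\|$, we have $\iota(\inter C\cap\Du)\subset A^\circ$. So $A^\circ$ is dense in $A$.
\end{proof}

\appendix
\section{A convex set for which the formula fails}\label{app}

The following example justifies Remark~\ref{rmk_false}. It is not used in the proofs above.

\begin{prp}\label{prp_counter}
There is a displacement convex $\tau_\rho$-closed set $A\subset\Pp_c$ with non-empty $\tau_\rho$-interior such that $\dW(\lambda,A)=0$ and $\varlimsup_{\eps\to0}\eps\ln\p\{\mu_\eps\in A\}<0$.
\end{prp}

\begin{proof}
Let $r=\frac12\|\id\|_\rho$ and
\[
S=\{g\in\Du:\|g\|_\rho\le r\},\qquad C=\{(1-s)\id+sg:\ s\in[0,1],\ g\in S\},\qquad A=\iota(C).
\]
The set $C\subset\Du$ is convex. It contains $\id$, so $\dW(\lambda,A)=0$. It also contains $S$, which is a neighbourhood of $0$ in $(\Du,\|\cdot\|_\rho)$.

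To see that $C$ is closed in $\Du$, suppose that $(1-s_j)\id+s_jg_j\to f\in\Du$ in $L_2(\rho)$, with $g_j\in S$ and $s_j\to s$. If $s=0$, then $f=\id$. If $s>0$, then $g_j\to(f-(1-s)\id)/s$. This limit is bounded, non-decreasing and of norm at most $r$, so it belongs to $S$. In both cases $f\in C$.

All elements of $C\setminus S$ are strictly increasing. By \eqref{f_mass} and \eqref{f_cluster}, for $0<\eps<T$ the function $y(\eps)$ is almost surely constant on an interval of positive length. Hence $\p\{\mu_\eps\in A\}=\p\{\mu_\eps\in\iota(S)\}$. The set $S$ is convex, and $\|g-\id\|\ge\|g-\id\|_\rho\ge r$ for $g\in S$. By \eqref{f_convex}, this probability is at most $e^{-r^2/(2\eps)}$.
\end{proof}

\end{document}
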